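\documentclass[conference,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\hbe}{\hat{\mathbf{e}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\hm}{\hat{\mathbf{m}}}
\newcommand{\bLam}{\boldsymbol{\Lambda}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PML}{P_{\mathrm{ML}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Near-Optimal Low-latency Decoding of QLDPC Codes Under Circuit-Level Noise, up to a Sharp Threshold}
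\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present a sliding window decoder, built from guessing and decimation, that provably approaches degenerate maximum-likelihood (ML) decoding for every quantum low-density parity-check code under circuit-level noise.
Let $N$ faults occur independently, each with probability at most $p<1/2$, and let each detector see at most $r$ of them.
Whenever $2(r-1)\sqrt{p(1-p)}<1$, the decoder fails with probability at most $(1+\gamma)\PML+\eps$.
Its worst-case parallel latency is $O(\log^3(N/\gamma\eps))$ per window, and its work is polynomial in $N/\gamma\eps$.
The noise bound is sharp: beyond it, there are decoding problems of distance $\Omega(\sqrt N)$ that defeat every decoder.
For bivariate bicycle codes of sufficient distance, a variant has latency $O((\log\log(N/\eps))^2)$ and near-linear work in the same noise range.
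For data qubit noise on these codes the bound is $1.01\%$, whereas the previous general guarantee for an efficient decoder required $p<10^{-12}$.
\end{abstract}

\section{Introduction}
Quantum low-density parity-check (QLDPC) codes, and bivariate bicycle (BB) codes \cite{bravyi} in particular, promise fault tolerance with few physical qubits. To use them, one must decode a stream of noisy syndromes accurately and on time.

Gong, Cammerer and Renes \cite{gdg} address this task with a sliding window. Their inner decoder, guided decimation guessing (GDG), extends belief propagation (BP) with guided decimation \cite{bpgd} by trying both values of a few variable nodes. In simulations on BB codes it has a bounded latency and roughly the accuracy of BP with ordered-statistics decoding. Later decoders have improved on the empirical trade-off \cite{dtd,tesseract,relay}. None of these is proved to be both fast and accurate as the code grows.

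Such proofs are recent. Midha, Gopalakrishnan and Abanin \cite{midha} decode linearly confined codes in expected linear time. Zhao, Yuan and Liu \cite{idls} treat all QLDPC codes. They find a minimum-weight correction in expected linear time, or expected logarithmic parallel time, provided that
\begin{equation}\label{eq:old}
p\le \frac{1}{8(\mathrm e\Delta)^7},\qquad \Delta=(r-1)c,
\end{equation}
where $r$ and $c$ bound the row and column weights. They describe this bound as conservative and leave real-time decoding of successive rounds open. Without a limit on computation, the general guarantee is far stronger. Dumer, Kovalev and Pryadko \cite{dkp} show that codes of superlogarithmic distance are decodable if $2(r-1)\sqrt{p(1-p)}<1$, that is, if
\begin{equation}\label{eq:pstar}
p<p^*(r)=\tfrac12\Big(1-\sqrt{1-(r-1)^{-2}}\Big).
\end{equation}

We close this gap for independent faults. Throughout the range (\ref{eq:pstar}), our sliding window decoder has polylogarithmic \emph{worst-case} latency and polynomial work. Its accuracy approaches that of \emph{degenerate ML} decoding, the best possible. We also show that no bound in terms of $r$ can exceed $p^*(r)$. For bit flips on BB data qubits ($r=6$, $c=3$), the proved range grows from $7\cdot10^{-13}$ to $1.01\cdot10^{-2}$. For BB circuits ($r=35$, $c=6$ \cite{bravyi}), it grows from $8\cdot10^{-21}$ to $2.1\cdot10^{-4}$ per fault mechanism. To our knowledge, no polynomial-time approximation of degenerate ML decoding was known for general QLDPC codes at any constant noise rate.

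We keep the window, the guessing, the decimation and the ensemble of \cite{gdg}, but replace BP as the guide. The new guide follows \emph{two} competing guesses at once and merges their outcomes by a max--min rule. Its error decays exponentially with the guessing depth, however many short cycles the Tanner graph has. It is also Lipschitz in the priors, which lets us decimate all variables of a window gradually and in parallel.

Several ingredients are borrowed. Growing a cluster from its first violated check is the counting method of \cite{dkp}. Trees of paired partial assignments go back to Moitra \cite{moitra}, who evaluates them with a global linear program; see \cite{chengu,holant} for Holant problems. The decoder of \cite{idls} compares two local candidates to make a hard decision. Gradual decimation is stochastic localization \cite{eldan,ems}, and its parallelization by Picard iteration with a Lipschitz mean estimator is used in \cite{adh} for spin glasses. Decoding by posterior sampling is discussed in \cite{bpgd,bhatt}. The main new ingredient is the max--min rule with its lossless error bound (Lemma~\ref{lem:rule} and Proposition~\ref{prop:marg}).

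Section~\ref{sec:model} fixes the model, and Section~\ref{sec:window} states the results. Section~\ref{sec:decoder} constructs and analyzes the decoder. The faster variant for BB codes is in Appendix~\ref{app:bb}, and sharpness is proved in Appendix~\ref{app:sharp}.

\section{Circuit-level noise decoding}\label{sec:model}
\subsection{Decoding}
A decoding problem consists of a binary parity-check matrix $\bH$ and a logical observable matrix $\bL$, both with $N\ge2$ columns. Columns are variable nodes (VNs), and rows of $\bH$ are check nodes (CNs). We fix an order on each and write $\cN(j)$ for the neighbors of CN $j$. Binary vectors are identified with their supports. A vector $\bz$ \emph{violates} CN $j$ if $(\bH\bz)_j=1$.

The faults $e_i$ are independent, with known priors $p_i=\Pr(e_i=1)\in(0,1)$. Put
\[
\Lambda_i=\ln\frac{1-p_i}{p_i},\qquad \beta_i=2\sqrt{p_i(1-p_i)},
\]
and $\beta(D)=\prod_{i\in D}\beta_i$. The $\Lambda_i$ are the prior log-likelihood ratios (LLRs).

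The decoder receives $\bs=\bH\be$ and succeeds if its output satisfies $\bH\hbe=\bs$ and $\bL\hbe=\bL\be$. The degenerate ML decoder picks the most probable value of $\bL\be$ given $\bs$. Its failure probability $\PML$ is the smallest of any decoder. A codeword $\bz\in\ker\bH$ is \emph{trivial} if $\bL\bz=0$, and the distance $d$ is the least weight of a nontrivial codeword. A \emph{posterior sample} $\be'$ is drawn from the law of $\be$ given $\bs$, conditionally independently of $\be$.

Our decoders are circuits with bounded fan-in gates for logic, real arithmetic, comparison and exponentiation. \emph{Latency} is the depth of the circuit and \emph{work} is its size, so both bounds hold for every syndrome. The circuit is built, and its Gaussian random inputs are drawn, before the syndrome arrives.

\subsection{Circuit-level noise}
We use the linearized model of \cite{bravyi,gdg}. A VN is a fault mechanism of the whole measurement circuit, so $N$ counts mechanisms over all rounds and $d$ is the circuit distance. A CN is a detector. Each mechanism triggers detectors in at most two consecutive rounds, and we assign it to the earlier one. Mechanisms that trigger nothing go to the first round. The X and Z detectors may be treated jointly or separately.

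We assume constants $r\ge2$ and $0<\rho<1$ such that, for every CN $j$ and every $i\in\cN(j)$,
\begin{equation}\label{eq:cond}
|\cN(j)|\le r,\qquad \sum_{v\in\cN(j)\setminus\{i\}}\beta_v\le\rho .
\end{equation}
If all $p_i\le p<p^*(r)$, one can take $\rho=2(r-1)\sqrt{p(1-p)}$. Condition (\ref{eq:cond}) survives the deletion of columns. Implied constants and polynomial degrees may depend on $r$ and $\rho$.

\section{Sliding Window Decoding}\label{sec:window}
A $(W,F)$ sliding window decoder reads $W$ rounds of detectors and commits to the VNs of the first $F$ rounds. It then adds their syndrome to $\bs$, deletes their columns, and advances by $F$ rounds. An ensemble runs several copies side by side, each with its own commitments, and selects one result at the end.

\begin{theorem}\label{thm:main}
Assume (\ref{eq:cond}). Let $\gamma,\eps\in(0,\frac12)$ and $\lambda=\ln(N/\gamma\eps)$. There is $k=O(\lambda)$ such that, for every $F\ge1$, an ensemble of $\lceil16/\gamma^2\rceil$ randomized $(F+k,F)$ sliding window decoders fails with probability at most
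\[
(1+\gamma)\PML+\eps .
\]
The latency is $O(\lambda^3)$ per window, and the total work is polynomial in $N/\gamma\eps$. Moreover, $\PML\le N\rho^{d-1}$.
\end{theorem}

Nothing is assumed about girth, expansion, column weights or distance. The latency bound is independent of $F$, so a step $F=\Theta(\lambda^3)$ keeps up with the syndrome stream.

A Tanner graph has \emph{polynomial growth} if every ball of radius $a\ge1$ has at most $Ka^\kappa$ nodes, for constants $K,\kappa\ge1$. The BB circuits of \cite{bravyi} have this property, uniformly in the size and the defining polynomials of the code. Indeed, a node is specified by one of boundedly many types and by its position and round, which form an element of an abelian group. Each edge adds one of boundedly many group elements, and the order of these additions is irrelevant.

\begin{theorem}\label{thm:bb}
Assume (\ref{eq:cond}) and polynomial growth. There is a constant $C_0$ such that, if $\eps\in(0,\frac12)$ and $d\ge C_0\ln^{5\kappa}(N/\eps)$, some randomized decoder fails with probability at most $\eps$ and outputs $\hbe$ with latency $O((\log\log(N/\eps))^2)$ and work $N\log^{O(1)}(N/\eps)$. Each output bit depends only on detectors within $O(\log^5(N/\eps))$ rounds. Here constants also depend on $K$ and $\kappa$.
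\end{theorem}

Windows with this margin on both sides can therefore be decoded independently. The last result shows that the noise range of Theorem~\ref{thm:main} cannot be extended.

\begin{theorem}\label{thm:sharp}
Let $r\ge3$ and $p^*(r)<p\le\frac12$. There are decoding problems with $N\to\infty$, row weight at most $r$, column weight at most two, all priors equal to $p$, and $d=\Omega(\sqrt N)$, for which $\PML\ge1/5$.
\end{theorem}

\section{Paired Guessing and Soft Decimation}\label{sec:decoder}
\subsection{Guessing in pairs}
To estimate $\pi_i=\Pr(e_i=1\mid\bs)$, we compare a guess with $e_i=0$ against a guess with $e_i=1$. Both assign values to a set $U$ of VNs, and they differ on $D\subseteq U$. If $D$ violates a CN, then two complete solutions extending the guesses must differ on another neighbor of that CN. This tells us where to guess next.

Fix a depth $k\ge1$. The \emph{skeleton} of VN $i$ is the tree with root $(U,D)=(\{i\},\{i\})$ obtained by applying the first rule that fits.
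\begin{enumerate}
\item If $|D|=k$, the node is an \emph{open} leaf.
\item If $D$ is a codeword, the node is a \emph{closed} leaf.
\item Let $j$ be the first CN violated by $D$. If $\cN(j)\subseteq U$, the node is a \emph{dead} leaf.
\item Let $v$ be the first VN in $\cN(j)\setminus U$. The children are $(U\cup\{v\},D)$ and $(U\cup\{v\},D\cup\{v\})$.
\end{enumerate}
The skeleton depends on neither the priors nor the syndrome. All its VNs lie within Tanner distance $2k-2$ of $i$.

\begin{lemma}\label{lem:skel}
The skeleton has height less than $rk$ and at most $r^k$ dead leaves. Under (\ref{eq:cond}),
\begin{equation}\label{eq:open}
\sum_{\text{open leaves}}\beta(D)\le\rho^{k-1}.
\end{equation}
Every vector $\bz$ with $z_i=1$ contains the set $D$ of an open leaf, or contains a nonzero codeword of weight less than $k$, or violates a CN within distance $2k-1$ of $i$.
\end{lemma}
\begin{proof}
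While $D$ stays the same, so does $j$, and $\cN(j)$ already meets $D$. The next element of $D$ is thus one of at most $r-1$ VNs, whose $\beta_v$ sum to at most $\rho$. Declining all of them leads to a single dead leaf. Induction on $|D|$ gives the height, (\ref{eq:open}), and at most $\sum_{t<k}(r-1)^{t-1}\le r^k$ dead leaves.

For the last claim, descend from the root and put $v$ into $D$ exactly when $z_v=1$. At the leaf reached, $D=U\cap\bz$. The three kinds of leaves give the three alternatives.
\end{proof}

The next lemma is a version of the bound of \cite{dkp} for posterior samples.

\begin{lemma}\label{lem:two}
For every set $D$, $\Pr(D\subseteq\be+\be')\le\beta(D)$. Under (\ref{eq:cond}), $\PML\le N\rho^{d-1}$.
\end{lemma}
\begin{proof}
Let $x$ range over assignments of $D$, and let $\bar x$ be the complement of $x$. Using $uv\le\sqrt{uv}$ on $[0,1]$ and then Cauchy--Schwarz, the probability is
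\begin{align*}
\sum_{x,\bs}\Pr(\bs)\Pr(x|\bs)\Pr(\bar x|\bs)
&\le\sum_{x,\bs}\sqrt{\Pr(x,\bs)\Pr(\bar x,\bs)}\\
&\le\sum_x\sqrt{\Pr(x)\Pr(\bar x)},
\end{align*}
and the last sum equals $\beta(D)$.

If the output $\be'$ fails, then $\be+\be'$ contains a nontrivial codeword $\bz$ of minimal support. By minimality, $\bz$ contains no nonzero trivial codeword. Lemma~\ref{lem:skel} with $k=d$ shows that $\bz$ contains the set $D$ of an open leaf. Now sum (\ref{eq:open}) over the $N$ roots.
\end{proof}

\subsection{Max--min decision}
We next attach values to the guesses. A \emph{state} is a node $(U,D)$ of the skeleton together with $x\in\F_2^U$ such that $x_i=0$. The competing guess $x'$ is $x$ flipped on $D$. Write
\[
w(x)=\Pr(\be_U=x),\quad Z(x)=\Pr(\be_U=x,\ \bH\be=\bs).
\]
Each state returns an estimate $R>0$ of $Z(x)/Z(x')$, as in Alg.~\ref{alg:ratio}. At a dead leaf, one guess contradicts $\bs$, and the ratio is clipped at
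\[
B=2r^k\rho^{1-k}.
\]
An internal state has four children, which extend $x$ by $a$ and $x'$ by $b$ for $a,b\in\{0,1\}$. Their estimates $R_{ab}$ need not be consistent with one another. We merge them into
\begin{equation}\label{eq:rule}
A(R)=\max_{\theta}\ \min_{b}\ \sum_a\theta_{ab}R_{ab},
\end{equation}
where $\theta_{ab}\ge0$ and $\theta_{a0}+\theta_{a1}=1$ for each $a$.

This takes $O(1)$ operations. By the minimax theorem, $A$ is the minimum of $\sum_a\max\{uR_{a0},(1-u)R_{a1}\}$ over $u\in[0,1]$. The minimum lies at one of the two kinks, so
\[
A(R)=\min_a\frac{R_{a0}R_{a1}+\max\{R_{00}R_{11},R_{01}R_{10}\}}{R_{a0}+R_{a1}}.
\]
If the root returns $R$, our estimate is $\hat\pi_i=1/(1+R)$.

\begin{algorithm}[t]
\caption{Paired guessing}\label{alg:ratio}
\textbf{Input} State $(U,D,x)$, syndrome $\bs$, LLRs $\bLam$\\
\textbf{Output} Estimate of $Z(x)/Z(x')$
\begin{algorithmic}[1]
\Procedure{ratio}{$U,D,x$}
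\If{$|D|=k$ \textbf{or} $D$ is a codeword}
\State \Return $w(x)/w(x')=\exp\sum_{v\in D}(-1)^{x_v}\Lambda_v$
\EndIf
\State $j\gets$ first CN violated by $D$
\If{$\cN(j)\subseteq U$}
\State \Return $B$ if $\bigoplus_{v\in\cN(j)}x_v=s_j$, else $1/B$
\EndIf
\State $v\gets$ first VN in $\cN(j)\setminus U$
\ForAll{$a,b\in\{0,1\}$ in parallel}
\State $D'\gets D$ if $a=b$, else $D\cup\{v\}$
\State $R_{ab}\gets$ \Call{ratio}{$U\cup\{v\},D',(x,a)$}
\EndFor
\State \Return $A(R)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The reason for choosing (\ref{eq:rule}) is that errors add with coefficient one. A larger coefficient would be paid at every level and would lower the threshold.

\begin{lemma}\label{lem:rule}
Let $R_{ab}>0$ and $A=A(R)$. For all real $f_0,f_1,h_0,h_1$,
\begin{equation}\label{eq:subadd}
\frac{|f_0+f_1-A(h_0+h_1)|}{1+A}\le\sum_{a,b}\frac{|f_a-R_{ab}h_b|}{1+R_{ab}}.
\end{equation}
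Also, $|\ln A(R)-\ln A(R')|\le\max_{a,b}|\ln R_{ab}-\ln R'_{ab}|$.
\end{lemma}
\begin{proof}
At an optimal $\theta$, the two sums in (\ref{eq:rule}) are equal. Otherwise, moving a little weight from the larger to the smaller would raise their minimum. Hence $\sum_a\theta_{ab}R_{ab}=A$ for both $b$, and
\[
f_0+f_1-A(h_0+h_1)=\sum_{a,b}\theta_{ab}(f_a-R_{ab}h_b).
\]
Since $\theta_{ab}\le1$ and $\theta_{ab}R_{ab}\le A$, we have $\theta_{ab}/(1+A)\le1/(1+R_{ab})$. This proves (\ref{eq:subadd}). The second claim holds because $A$ is nondecreasing in each argument and $A(tR)=tA(R)$ for $t>0$.
\end{proof}

\begin{proposition}\label{prop:marg}
For arbitrary priors,
\begin{equation}\label{eq:marg}
\E_{\bs}|\hat\pi_i-\pi_i|\le\frac12\sum_{\text{open leaves}}\beta(D)+\frac{r^k}{B}.
\end{equation}
Under (\ref{eq:cond}), this is at most $\rho^{k-1}$. For every fixed $\bs$, the value $\ln R$ at the root is $k$-Lipschitz in $\bLam$ with respect to $\|\cdot\|_\infty$.
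\end{proposition}
\begin{proof}
Define the \emph{defect} of a state as $|Z(x)-RZ(x')|/(1+R)$. At the root it equals $\Pr(\bs)|\hat\pi_i-\pi_i|$. By (\ref{eq:subadd}), with $f_a=Z(x,a)$ and $h_b=Z(x',b)$, the defect of a state is at most the sum of the defects of its children. It remains to sum the defect over $\bs$ and $x$ at each leaf of the skeleton.

\emph{Closed leaf.} The guesses $x$ and $x'$ have the same syndrome, so they have the same completions outside $U$. Thus $Z(x)/w(x)=Z(x')/w(x')$, and the defect is zero.

\emph{Dead leaf.} The guess that contradicts $s_j$ has $Z=0$. In either case the defect is $(Z(x)+Z(x'))/(1+B)$, which sums to $1/(1+B)$.

\emph{Open leaf.} Here $R=w(x)/w(x')$, so the sum over $\bs$ is at most
\[
\frac{w(x)+Rw(x')}{1+R}=\frac{2w(x)w(x')}{w(x)+w(x')}\le\sqrt{w(x)w(x')}.
\]
Summing over $x$ with $x_i=0$ gives $\beta(D)/2$.

Lemma~\ref{lem:skel} now gives both error bounds. Finally, at each leaf $\ln R$ is a constant or a signed sum of at most $k$ LLRs. By Lemma~\ref{lem:rule}, the Lipschitz constant does not grow toward the root.
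\end{proof}

Short codewords, which are the source of degeneracy and a known obstacle for BP, end in closed leaves and cause no error at all.

\subsection{Soft decimation}
Decimating one VN at a time, at random according to $\hat\pi_i$, would give an approximate posterior sample, but sequentially. Instead, we push the LLRs of a whole set $C$ of VNs gradually toward $\pm\infty$.

Let $N$ be any upper bound on the number of columns, and let $\eta\in(0,1)$ be the target error. Set
\begin{equation}\label{eq:par}
\begin{gathered}
T=\lceil8\ln(2N/\eta)\rceil,\qquad 1/\delta=\lceil64N^2T/\eta^2\rceil,\\
k=1+\Big\lceil\frac{\ln(16NT/\eta^2)}{\ln(1/\rho)}\Big\rceil,\quad S=T/\delta,\quad\nu=6kT.
\end{gathered}
\end{equation}
For $\by\in\mathbb R^C$ and $i\in C$, run Alg.~\ref{alg:ratio} from the root of $i$ with LLRs $\bLam+2\by$, where $\by$ is zero outside $C$. Put
\[
\hat m_i(\by)=1-2\hat\pi_i=\tanh(\tfrac12\ln R).
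\]
By Proposition~\ref{prop:marg},
\begin{equation}\label{eq:lip}
\|\hm(\by)-\hm(\by')\|_\infty\le k\|\by-\by'\|_\infty .
\end{equation}
The process we wish to run starts at $\by_0=0$ and takes $S$ steps
\begin{equation}\label{eq:proc}
\by_{t+1}=\by_t+\delta\,\hm(\by_t)+\sqrt\delta\,\bg_t,
\end{equation}
with independent standard Gaussian vectors $\bg_t$. Alg.~\ref{alg:soft} updates all $S$ steps simultaneously and repeats this $\nu$ times.

\begin{algorithm}[t]
\caption{Soft decimation}\label{alg:soft}
\textbf{Input} Syndrome $\bs$, set $C$, Gaussians $\bg_0,\dots,\bg_{S-1}$\\
\textbf{Output} Estimated faults $\hbe_C$
\begin{algorithmic}[1]
\State $\by^{(0)}_t\gets\sqrt\delta\sum_{u<t}\bg_u$ for all $0\le t\le S$
\For{$l\gets0,\dots,\nu-1$}
\ForAll{$0\le t\le S$ in parallel}
\State $\by^{(l+1)}_t\gets\by^{(0)}_t+\delta\sum_{u<t}\hm(\by^{(l)}_u)$
\EndFor
\EndFor
\State \Return $\hat e_i=1$ if $y^{(\nu)}_{S,i}<0$, else $0$, for $i\in C$
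\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:soft}
Under (\ref{eq:cond}), the laws of $(\bs,\hbe_C)$ and $(\bs,\be_C)$ are within total variation distance $\eta$. Alg.~\ref{alg:soft} has latency $O(\log^3(N/\eta))$ and work polynomial in $N/\eta$.
\end{proposition}
\begin{proof}
\emph{An ideal process.} Let $\sigma_i=(-1)^{e_i}$ for $i\in C$. Define $\by^*_0=0$ and
\[
\by^*_{t+1}=\by^*_t+\delta\bsig+\sqrt\delta\,\bg^*_t
\]
with fresh Gaussians. Then $\sigma_iy^*_{S,i}$ is Gaussian with mean and variance $T$. Except with probability $N\mathrm e^{-T/8}\le\eta/2$,
\begin{equation}\label{eq:margin}
\sigma_iy^*_{S,i}>T/2\quad\text{for all }i\in C.
\end{equation}

By Bayes' rule, given $\by^*_0,\dots,\by^*_t$, the faults are independent with LLRs $\bLam+2\by^*_t$. So (\ref{eq:marg}) applies conditionally, with updated values of $\beta_v$. These values are independent across $v$. Each has mean at most the original $\beta_v$, by concavity of $\sqrt{p(1-p)}$. Since the skeleton is fixed, the averaged bound is still at most $\rho^{k-1}$. With $\mathbf m_t=\E[\bsig\mid\bs,\by^*_t]$, this gives
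\begin{equation}\label{eq:mse}
\E\|\mathbf m_t-\hm(\by^*_t)\|_2^2\le4N\rho^{k-1}.
\end{equation}

\emph{Comparison with (\ref{eq:proc}).} Fix $\bs$ and a trajectory up to time $t$. The next ideal increment has a density $P$ that is a mixture of Gaussians with means $\delta\bsig$. The increment in (\ref{eq:proc}) has a Gaussian density $Q$ with mean $\delta\hm$. All covariances are $\delta\mathbf I$. For conditionally independent copies $\bsig,\bsig'$, Jensen's inequality and a Gaussian integral give
\begin{align*}
\mathrm{KL}(P\|Q)&\le\ln\int\frac{P^2}{Q}=\ln\E\,\mathrm e^{\delta\langle\bsig-\hm,\,\bsig'-\hm\rangle}\\
&\le\delta\|\mathbf m_t-\hm\|_2^2+16N^2\delta^2 .
\end{align*}
The last step uses that the exponent has modulus at most $4N\delta\le1$, and that $\mathrm e^u\le1+u+u^2$ for $|u|\le1$. By the chain rule and (\ref{eq:mse}), the divergence between the two joint laws of syndrome and trajectory is at most
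\[
4NT\rho^{k-1}+16N^2T\delta\le\eta^2/2.
\]
By Pinsker's inequality, they can be coupled to agree except with probability $\eta/2$.

\emph{Convergence of the iteration.} We claim
\[
\|\by^{(l)}_t-\by_t\|_\infty\le T(k\delta)^l\binom tl .
\]
For $l=0$ this follows from $|\hat m_i|\le1$. The induction step follows from (\ref{eq:lip}) and $\sum_{u<t}\binom ul=\binom t{l+1}$. At $l=\nu$ and $t=S$, the bound is at most
\[
T(kT)^\nu/\nu!\le T(\mathrm e/6)^\nu<T/4.
\]
Hence $\hbe_C=\be_C$ whenever the coupling agrees and (\ref{eq:margin}) holds. This proves the first claim.

\emph{Cost.} Each iteration evaluates at most $NS$ trees of depth $O(rk)$ and size $O(k4^{rk})$, followed by prefix sums of depth $O(\log S)$. The quantities $k$, $T$ and $\log S$ are all $O(\log(N/\eta))$, and there are $6kT$ iterations.
\end{proof}

\subsection{Sliding the window and voting}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
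Let $M=\lceil16/\gamma^2\rceil$ and $\eta=\eps/(NM)$. In each window, each of the $M$ copies runs Alg.~\ref{alg:soft} with fresh Gaussians on the matrix of all uncommitted columns. The set $C$ consists of the VNs of the first $F$ remaining rounds. VNs sharing a CN are at most one round apart, so Alg.~\ref{alg:ratio} reads detectors at most $k$ rounds after its root. Each copy is therefore an $(F+k,F)$ decoder. At the end, we output a copy whose value of $\bL\hbe$ is the most frequent. This adds depth $O(\lambda)$, so the costs follow from Proposition~\ref{prop:soft}.

We couple one copy to a posterior sample $\be'$, window by window. The pair $(\bs,\be')$ has the law of $(\bs,\be)$. Hence, given the part of $\be'$ in earlier windows, its remaining part and the updated syndrome form an instance of the problem with those columns deleted. By Proposition~\ref{prop:soft}, the first disagreement occurs in a given window with probability at most $\eta$. At most $N$ windows are nonempty. So, except with probability $\eps$, the copies coincide with $M$ conditionally independent posterior samples, all of which have syndrome $\bs$.

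It remains to analyze the vote among exact samples. Fix $\bs$. Let $q$ be the posterior law of $\bL\be$, let $1-f$ be its largest probability, and let $\hat q$ be the empirical law of the samples. The ML decoder fails with probability $f$. If the winner of the vote has posterior probability $1-f-g$, the vote fails with probability $f+\E g$. The winner maximizes $\hat q$, so $g^2\le2\|\hat q-q\|_2^2$ and
\[
\E g^2\le2(1-\|q\|_2^2)/M\le4f/M .
\]
If $f\ge\frac14$, then $\E g\le2\sqrt{f/M}\le4f/\sqrt M$. If $f<\frac14$, then $g$ is zero or exceeds $\frac12$, so $\E g\le2\E g^2\le8f/M$. In both cases $\E g\le\gamma f$. Averaging over $\bs$ proves the failure bound, and Lemma~\ref{lem:two} bounds $\PML$.
\end{proof}

\section{Conclusion}
Guessing and decimation in a sliding window can approach ML accuracy at polylogarithmic worst-case latency. For row weight $r$, this holds up to the noise rate at which large distance ceases to guarantee decodability.

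The improvement is in proved guarantees, and we report no simulations. The degree of the polynomial work grows like $r/\ln(1/\rho)$, and the constants in Theorem~\ref{thm:bb} are large. The proved range for BB circuits also lies below the rates $p\ge10^{-3}$ simulated in \cite{gdg}, so we claim no practical speedup over GDG there. Within the range (\ref{eq:old}), the decoder of \cite{idls} needs less expected time than that of Theorem~\ref{thm:main}, has no additive error $\eps$, and tolerates correlated faults. Whether those features extend up to $p^*(r)$ for all codes remains open.

\appendices
\section{Faster decoding of bivariate bicycle codes}\label{app:bb}
We prove Theorem~\ref{thm:bb}. A first stage of constant depth makes the noise very sparse, and a second stage removes what remains. For surface codes, noise reduction by subtracting a local posterior sample also appears in \cite{modular}. The second stage is a renormalization decoder in the manner of \cite{bh}, analyzed by the sparsity method of \cite{gacs,drs}. All distances are in the Tanner graph, and empty rows are discarded.

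\subsection{Reducing the noise}
Run Alg.~\ref{alg:soft} on all VNs, but compute the parameters (\ref{eq:par}) from a constant $N_0$ in place of $N$, with $\eta=1/N_0$. Put $a_0=4k(\nu+1)$. Since $a_0=O(\log^3N_0)$, we can fix $N_0$ so that
\begin{equation}\label{eq:N0}
4K(253a_0)^\kappa\le N_0 .
\end{equation}
This stage has constant depth and $O(N)$ work.

Let $\bz$ be the sum of $\be$ and the output. Call VN $i$ \emph{bad} if $\bz$ contains the set $D$ of an open leaf of $i$, or violates a CN within distance $2k-1$ of $i$. Let $\cB_0$ be the set of bad VNs.

Each iteration of Alg.~\ref{alg:soft} extends dependence by distance at most $2k$. So whether $i$ is bad is determined by the columns, faults and Gaussians of the VNs within distance $a_0/2$ of $i$. Deleting all other columns does not change this event, and it leaves at most $N_0$ columns by (\ref{eq:N0}). Proposition~\ref{prop:soft} applies to this small problem, so we may replace the output by a posterior sample at a cost of $\eta$. Then no CN is violated, and Lemma~\ref{lem:two} with (\ref{eq:open}) gives
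\[
\Pr(i\in\cB_0)\le\eta+\rho^{k-1}\le2/N_0 .
\]

For the analysis, repeatedly remove from $\bz$ a nonzero codeword of weight less than $k$ that it contains, until there is none. These codewords are trivial if $C_0$ is large enough. The remainder $\bz_0\subseteq\bz$ violates the same CNs as $\bz$, so Lemma~\ref{lem:skel} gives $\bz_0\subseteq\cB_0$.

\subsection{Sparsity of the bad nodes}
Let $a_t=23^ta_0$. Define $\cB_{t+1}$ as the set of $i\in\cB_t$ for which some $i'\in\cB_t$ satisfies $a_t<\mathrm{dist}(i,i')\le11a_t$. By induction, the event $i\in\cB_t$ depends only on randomness within distance $a_t/2$ of $i$, because $11a_t+a_t/2=a_{t+1}/2$. The events for $i$ and $i'$ are therefore independent, and $q_t=\max_i\Pr(i\in\cB_t)$ obeys
\[
q_{t+1}\le K(11a_t)^\kappa q_t^2 .
\]
For $\alpha_t=K(11a_{t+1})^\kappa q_t$ this reads $\alpha_{t+1}\le\alpha_t^2$, and $\alpha_0\le\frac12$ by (\ref{eq:N0}). Hence $q_t\le2^{-2^t}$.

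With $h=\lceil\log_2\log_2(N/\eps)\rceil$, the set $\cB_h$ is empty except with probability $\eps$. Since $a_h=O(\log^5(N/\eps))$, a large enough $C_0$ ensures $K(5a_h)^\kappa<d$.

\subsection{Removing the residual}
For $t=0,\dots,h-1$, the decoder acts on the current residual syndrome as follows. A violated CN is a \emph{leader} if it precedes all other violated CNs within distance $6a_t$. Each leader reads the syndrome within distance $6a_t$ and applies a correction supported within distance $5a_t$. The correction is given by a precomputed generalized inverse, so it reproduces the syndrome read whenever this is possible.

We claim that before level $t$ the residual equals, up to a trivial codeword, a vector $\bz_t$ supported within distance $a_t$ of $\cB_t$. This holds for $t=0$.

For $i\in\cB_t\setminus\cB_{t+1}$, let the \emph{island} $I$ consist of the points of $\cB_t$ within distance $a_t$ of $i$. All other points of $\cB_t$ are farther than $11a_t$ from $i$. It follows that two islands either coincide or have centers more than $11a_t$ apart.

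Let $\bz^I$ be the part of $\bz_t$ within distance $a_t$ of $I$. It lies within $2a_t$ of $i$, and the CNs it violates lie within $3a_t$ of $i$. All other violated CNs are farther than $9a_t$ from $i$. If $\bH\bz^I\ne0$, the island thus has exactly one leader. This leader reads exactly $\bH\bz^I$, and $\bz^I$ lies within $5a_t$ of it. Its correction turns $\bz^I$ into a codeword of weight at most $K(5a_t)^\kappa<d$, which is trivial. If $\bH\bz^I=0$, then $\bz^I$ is already trivial.

The rest of $\bz_t$ lies within $a_t$ of $\cB_{t+1}$, and the corrections of all other leaders lie within $7a_t\le a_{t+1}$ of $\cB_{t+1}$. This proves the claim. In particular, decoding succeeds if $\cB_h$ is empty.

Level $t$ has depth $O(\log a_t)$, work $O(Na_t^{2\kappa})$ and range $O(a_t)$. Summing over $t<h$ gives depth $O(h^2)$, work $O(Na_h^{2\kappa})$ and range $O(a_h)$, as claimed in Theorem~\ref{thm:bb}.\hfill$\square$

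\section{Sharpness of the threshold}\label{app:sharp}
We prove Theorem~\ref{thm:sharp}. The value $p^*(r)$ is known to limit the cycle codes of $r$-regular graphs \cite{dz}, but these have only logarithmic distance. We obtain distance $\Omega(\sqrt N)$ by stacking copies of a fixed graph. Throughout, edges are VNs, vertices are CNs, and $\beta=2\sqrt{p(1-p)}>1/(r-1)$.

\subsection{The building block}
Let $t$ be even. Call a set of $t$ edges \emph{balanced} if exactly half of them are faulty. This has probability
\[
b=\binom t{t/2}\big(p(1-p)\big)^{t/2}\ge\frac{\beta^t}{t+1}.
\]
Take a finite $r$-regular graph of girth greater than $2t$ \cite{es}, with $E$ edges. Cut each edge independently with probability $1/t$, and label its two halves \emph{input} and \emph{output} in random order. Let $m$ be the number of cut edges. Let $\cP$ be the set of paths that run from an input through $t-1$ uncut edges to an output. By the girth condition, such a path is determined by its input and output.

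The original graph has $2E(r-1)^t$ directed paths of $t+1$ edges. Each becomes a member of $\cP$ with probability $(2t)^{-2}(1-1/t)^{t-1}\ge1/(4\mathrm et^2)$. Since $\E m=E/t$, some outcome has $m\ge1$ and $|\cP|/m\ge(r-1)^t/(2\mathrm et)$. For a large enough constant $t$, this outcome satisfies
\[
\mu:=\frac{|\cP|\,b}{m}\ge\frac{((r-1)\beta)^t}{2\mathrm et(t+1)}\ge2 .
\]
We fix this block. The \emph{segment} of a path consists of its $t-1$ uncut edges and its output.

\subsection{The code}
Take $\ell$ layers of $w$ blocks, so that each layer has $n=wm$ inputs and $n$ outputs. Join the outputs of each layer to the inputs of the next by an independent uniform bijection. In the first layer, discard the inputs and impose no checks. The outputs of the last layer remain as columns of weight one, and $\bL$ is their parity.

Summing all checks after a given layer shows that a nontrivial codeword has odd weight on the outputs of that layer. Hence $d\ge\ell$. We will take $w=O(\ell)$, so that $N=O(\ell^2)$.

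A \emph{route} is a sequence of $\ell$ paths, one per layer, in which consecutive paths are joined. Its segments form a nontrivial codeword $\bz$. Call the route balanced if all its segments are, and let $Y$ count the balanced routes.

For a fixed route, the map $\be\mapsto\be+\bz$ pairs up the fault patterns that balance it. Paired patterns have the same probability and syndrome but different logical values, so the ML decoder fails on at least one of them. Summing over routes gives $\E[Y\mathbf 1_{\mathrm{fail}}]\ge\E Y/2$. By Cauchy--Schwarz, taken over both faults and wiring, some wiring has
\begin{equation}\label{eq:second}
\PML\ge\frac{(\E Y)^2}{4\,\E Y^2}.
\end{equation}

\subsection{The two moments}
The first moment is $\E Y=(n\mu)^\ell n^{-(\ell-1)}=n\mu^\ell$.

For the second, give an ordered pair of paths in one layer the input type $0$ if their inputs coincide, and $1$ otherwise. Define the output type likewise. Let $\Phi_{uv}$ be the expected number of pairs of input type $u$ and output type $v$ whose segments are both balanced. Put $\Gamma=|\cP|^2$. A path is determined by its ends, at most $\Gamma n$ pairs share a block, and distinct blocks are independent. Therefore
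\[
\Phi_{00}=n\mu,\quad\Phi_{01},\Phi_{10}\le\Gamma n,\quad\Phi_{11}\le(n\mu)^2+\Gamma n .
\]
A pair of outputs can be joined to a pair of inputs only if they have the same type. The probability is then $J_0=1/n$ or $J_1=1/(n(n-1))$, respectively. With $G_{uv}=J_u\Phi_{uv}/\mu^2$, we obtain
\[
\frac{\E Y^2}{(\E Y)^2}=\sum_u\frac{(G^\ell\mathbf 1)_u}{n^2J_u},\qquad
G\le\begin{bmatrix}\frac12&\Gamma\\[2pt]\frac{\Gamma}{n-1}&1+\frac{\Gamma+1}{n-1}\end{bmatrix}
\]
entrywise. The vector $\mathbf v=(2\Gamma,1)^{\mathsf T}\ge\mathbf 1$ satisfies $G\mathbf v\le(1+\frac{4\Gamma^2}{n-1})\mathbf v$. Hence
\[
\frac{\E Y^2}{(\E Y)^2}\le\Big(1+\frac{2\Gamma}n\Big)\Big(1+\frac{4\Gamma^2}{n-1}\Big)^{\ell}\le\frac54
\]
when $w$ is a large enough constant multiple of $\ell$. By (\ref{eq:second}), $\PML\ge1/5$.\hfill$\square$

This example is one sector of a CSS code whose other sector need not be sparse. It shows sharpness over the class of matrices covered by Theorem~\ref{thm:main}. Individual code families can have higher thresholds.

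\end{document}
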